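# Multiset permutations and the Airy line ensemble

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Tracy–Widom limits for the longest weakly and strictly increasing subsequences of a uniformly shuffled multiset. For arbitrary multiplicities, we give a necessary and sufficient condition for the rescaled edge of the RSK shape to converge to the Airy point process. Under this condition, the growing shape converges uniformly on compact sets to the Airy line ensemble. The case of equal multiplicities answers a question of Gerin.

## 1 Introduction

A multiset permutation is a word in which every letter appears a prescribed number of times. The basic example is a shuffled deck with $n$ values and $k$ cards of each value. When $k=1$, Baik, Deift and Johansson (1999) proved that the length of the longest increasing subsequence has GUE Tracy–Widom fluctuations of order $n^{1/6}$.

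Clifton et al. (2023) asked how this length behaves for other $k$. Gerin (2023) found its first order: $2\sqrt{nk}+k$ for weakly increasing subsequences, and $2\sqrt{nk}-k$ for strictly increasing ones when $k\le n$. He suggested that the fluctuations have order $(nk)^{1/6}$ if $k$ does not grow too fast, and asked for which sequences $k=k_n$ the model has KPZ scaling. To our knowledge, no limit law as $n\to\infty$ was known for any $k\ge2$.

If the multiplicities are independent Poisson variables, the model is determinantal. Fixing them means conditioning on $n$ quantities at once, an event of exponentially small probability. The classical de-Poissonization lemma removes only one parameter.

We answer Gerin's question for all $k_n$ and also treat unequal multiplicities. The plan comes from the work of Dauvergne, Nica and Virág (2023) on integrable last passage models: choose contours that work in every direction of the parameter space, and then use a Gibbs property to pass to uniform convergence. The new ingredient is a positivity property of the contour integrals, which allows us to fix all the multiplicities simultaneously.

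### Main results and an overview of the proofs

Let $L^+$ and $L^-$ be the lengths of the longest weakly and strictly increasing subsequences of a uniform word containing $k$ copies of each of $n$ letters. All limits in this paper are taken along a sequence of parameters, whose index we suppress.

**Theorem 1.1.** *Fix a sign $\pm$ and a sequence of pairs $(n,k)$. The following are equivalent.*

1. *In the $+$ case, $n\to\infty$. In the $-$ case, $\sqrt n-\sqrt k\to\infty$.*
2. *The variables*
$$\frac{L^\pm-(2\sqrt{nk}\pm k)}{(nk)^{1/6}\,\big|1\pm\sqrt{k/n}\big|^{2/3}}$$
*are eventually well defined and converge in law to the GUE Tracy–Widom distribution.*
3. *Some affine normalization of $L^\pm$ converges in law to that distribution.*

Within these ranges, the scale is of order $(nk)^{1/6}$ exactly when $k=O(n)$ in the weak case, and when $\limsup k/n<1$ in the strict case.

Now let $\mu_1,\dots,\mu_n$ be any positive integers and let $T\ge1$. Place $\mu_i$ copies of the letter $i$ at independent uniform points of $[0,T]$. Read from left to right, they form a uniform word of content $\mu$. Let $\lambda^+(t)$ be the RSK shape of the part lying in $[0,t]$, and let $\lambda^-(t)$ be its conjugate. We study these shapes near time $1$. Thus $T=1$ corresponds to the whole word and $T>1$ to a prefix.

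Fix a sign $\varepsilon=\pm1$ and set
$$\beta_i=\frac{\mu_i}T,\qquad R(u)=u+\sum_{i=1}^n\frac{\beta_i}{u-\varepsilon\beta_i}.$$
If $\varepsilon=+1$, let $v$ be the minimizer of $R$ on $(\max_i\beta_i,\infty)$. If $\varepsilon=-1$, we assume that $\sum_i1/\beta_i>1$, and let $v$ be the minimizer on $(0,\infty)$. With $d_i=v-\varepsilon\beta_i$, define
$$g=R(v),\qquad \chi^3=v^2\sum_i\frac{\beta_i}{d_i^3},\qquad \tau=\frac{2\chi^2}{v},\qquad \kappa=\frac{\chi}{v}\min_i d_i, \tag{1}$$
and
$$X_j(s)=\frac{\lambda_j^\varepsilon(1+\tau s)-g-2\chi^2s}{\chi}.\tag{2}$$
Write $\mathcal L=(\mathcal L_1,\mathcal L_2,\dots)$ for the parabolic Airy line ensemble.

**Theorem 1.2 (Arbitrary multiplicities).** *For any sequence of pairs $(\mu,T)$, the following are equivalent.*

1. *$\chi\to\infty$ and $\kappa\to\infty$.*
2. *The finite dimensional distributions of $(X_j(0))_{j\ge1}$ converge to those of the Airy point process $(\mathcal L_j(0))_{j\ge1}$.*

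**Theorem 1.3 (Uniform convergence).** *Suppose that $\chi,\kappa\to\infty$. Let $I$ be a compact interval such that eventually $1+\tau s\le T$ for all $s\in I$. Then $X_j\Rightarrow\mathcal L_j$ uniformly on $I$, jointly over $j\ge1$.*

Here $\tau\to0$. So any $I\subset(-\infty,0]$ is allowed when $T=1$, and any $I$ is allowed when $\liminf T>1$.

**Remark 1.4.** For columns we have $\kappa>\chi$, so the condition reduces to $\chi\to\infty$. For rows we have $\kappa<\chi$, and it reduces to $\kappa\to\infty$. This rules out a few very frequent letters, which act like the spikes of Baik, Ben Arous and Péché (2005).

**Remark 1.5.** When $T=1$, the probability that $\lambda^+(1)=\lambda$ is proportional to $K_{\lambda\mu}f^\lambda$, where $K_{\lambda\mu}$ is the Kostka number and $f^\lambda$ counts standard tableaux. Theorem 1.2 therefore describes the edge of a typical irreducible component of a Young permutation module.

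The proofs use joint moments of exponential sums over the rows. For Poisson multiplicities with means $x_i$, such a moment is a contour integral $G(x)$, and a single wedge-shaped contour controls it for every $x$. We split $G$ into finitely many terms. Up to sign, each is a positive mixture of functions $\prod_i x_i^{\ell_i}e^{\varepsilon y_ix_i}$, which can be de-Poissonized exactly. Positivity then bounds the total error by one second order differential operator, and the same contour shows that this bound is small.

### Related work

Aldous and Diaconis (1999) survey increasing subsequences and their relation to patience sorting. The Airy limit for the first rows of a uniform permutation is due to Okounkov (2000), Borodin, Okounkov and Olshanski (2000) and Johansson (2001). Words with independent letters were studied by Tracy and Widom (2001) and Johansson (2001). For Poisson multiplicities of equal means, Dauvergne, Nica and Virág (2023) proved uniform convergence of the rows in all feasible directions. We use one case of their theorem to identify our limit.

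Analyzing an edge through Laplace transforms goes back to Okounkov (2000); see also Sodin (2015). Ahn (2020) combined this method with difference operators. Our formula for the Poisson model is an instance of the operator method of Borodin and Corwin (2014), developed further by Borodin et al. (2016) and Aggarwal (2015).

One-parameter de-Poissonization appears in Johansson (1998) and Jacquet and Szpankowski (1998). The operator in our error bound is a multivariate version of the first correction term in the latter paper. Our tightness proof adapts the resampling arguments of Corwin and Hammond (2014) and Dauvergne, Nica and Virág (2023) so that they apply up to the last letter of the word.

### Organization of the paper

Section 2 introduces the Poisson model, explains the scaling and derives the contour formula. Section 3 proves convergence of finite dimensional distributions and Theorem 1.2. Theorem 1.3 is proved in Section 4, and Theorem 1.1 in Section 5.

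## 2 Poisson words and the Airy line ensemble

We use the following facts about RSK; see Stanley (1999), Chapter 7. Words of content $\mu$ are in bijection with pairs of tableaux of a common shape, the first semistandard of content $\mu$ and the second standard. The second tableau records the shapes of the prefixes. The lengths of the first row and column are those of the longest weakly increasing and strictly decreasing subsequences. Reversal preserves the uniform measure, so $L^\pm$ has the law of $\lambda_1^\pm(1)$ when $T=1$.

In the **Poisson word** with rates $x=(x_1,\dots,x_n)$, the letters appear at the points of independent Poisson processes with these rates. We write $\mathbb E^{\rm Po}_x$ for its expectation. Conditioning the counts in $[0,T]$ to equal $\mu$ gives the multiset model, whose expectation we denote by $\mathbb E$. Definitions (1) and (2) also apply to the Poisson word with arbitrary positive rates $\beta$.

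The **parabolic Airy line ensemble** is the sequence of continuous curves $\mathcal L_1>\mathcal L_2>\cdots$ constructed by Prähofer and Spohn (2002) and Corwin and Hammond (2014). For each $s$, the points $\mathcal L_j(s)+s^2$ form the Airy point process. This process has no fixed atoms, and its number of points in $[y,\infty)$ has finite exponential moments; see Hough et al. (2009), Chapter 4. Its top point has the law found by Tracy and Widom (1994), which has full support and satisfies
$$\log\mathbb P(\mathcal L_1(0)>y)\sim-\tfrac43y^{3/2},\qquad y\to\infty.\tag{3}$$

**Theorem 2.1 (Dauvergne, Nica and Virág, 2023).** *For the Poisson word with $n\to\infty$ letters of rate $1$, and $\varepsilon=+1$, the curves $X_j$ converge jointly in law to $\mathcal L_j$, uniformly on compact sets.*

This is their Corollary 6.5 on Poisson lines with $t_n=1$, translated by Greene's theorem.

Our scaling follows their prescription. The arctic curve is $\gamma(t)=\min_u\{R(u)+(t-1)u\}$, with $\gamma'(1)=v$ and $\gamma''(1)=-1/R''(v)$. Near time $1$ the top row resembles a Poisson process of rate $v$. Asking for Brownian variance $2$ and the parabola $-s^2$ gives
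$$v\tau=2\chi^2,\qquad -\gamma''(1)\tau^2=2\chi,$$
whose solution is (1). The parameter $\kappa$ is the distance from $v$ to the nearest pole of $R$, in units of $v/\chi$.

It is useful to record all these distances in one measure. Set
$$\kappa_i=\frac{\chi d_i}{v},\qquad w_i=\frac{v^2\beta_i}{\chi^3d_i^3}=\frac{\beta_i}{v\kappa_i^3},\qquad \nu=\sum_iw_i\delta_{\kappa_i}.$$
By (1), $\nu$ is a probability measure. For $K\in(0,\infty]$ and any probability measure $\nu$ on $(0,\infty]$, define
$$f_K(\zeta)=\frac{\zeta^2}{1+\zeta/K},\qquad r_\nu(\zeta)=\int f_K(\zeta)\,d\nu(K).$$

**Lemma 2.2.** *We have*
$$\frac{R(v(1+\zeta/\chi))-g}{\chi}=r_\nu(\zeta),\qquad \int K\,d\nu(K)=\frac2\tau.$$
*In particular $\tau\le2/\kappa$. If $\chi\ge1$, then $\kappa\ge1/2$.*

*Proof.* The equation $R'(v)=0$ reads $\sum_i\beta_i/d_i^2=1$. This gives the second identity. It also gives
$$R(v+\delta)-g=\sum_i\frac{\beta_i}{d_i^2}\,\frac{\delta^2}{d_i+\delta},$$
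which is the first. If $d_i\ge v/2$, then $\kappa_i\ge\chi/2$. Otherwise $\beta_i>v/2$, and $w_i\le1$ yields $\kappa_i^3>1/2$. ∎

**Lemma 2.3.** *Let $t_1\ge\dots\ge t_m>0$ and $\alpha_1,\dots,\alpha_m>1$, and put $\sigma_a=\alpha_a-\alpha_a^{-1}$. Then*
$$\mathbb E^{\rm Po}_x\prod_{a=1}^m\sum_{j\ge1}\alpha_a^{2\lambda_j^\varepsilon(t_a)-2j+1}
=\oint\!\cdots\!\oint\det\Big[\frac1{\alpha_au_a-\alpha_b^{-1}u_b}\Big]_{a,b=1}^m\prod_{a=1}^m e^{t_a\sigma_au_a}\prod_{i=1}^n\Big(1+\frac{\sigma_ax_i}{u_a-\varepsilon\alpha_a^\varepsilon x_i}\Big)\frac{du_a}{2\pi\mathrm i}.\tag{4}$$
*The contours are positively oriented circles about $0$ with $|u_1|>\alpha_1\max_ix_i$ and $|u_{a+1}|>\alpha_a\alpha_{a+1}|u_a|$.*

*Proof.* View Schur functions as polynomials in the power sums $p=(p_1,p_2,\dots)$, and let
$$D_\alpha=\frac{1}{\alpha-\alpha^{-1}}\,[u^0]\exp\Big(\sum_{r\ge1}\frac{\alpha^r-\alpha^{-r}}r u^rp_r\Big)\exp\Big(\sum_{r\ge1}(\alpha^r-\alpha^{-r})u^{-r}\frac{\partial}{\partial p_r}\Big).$$
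We use the classical eigenrelation
$$D_\alpha s_\lambda=\Big(\sum_{j\ge1}\alpha^{2\lambda_j-2j+1}\Big)s_\lambda.$$
This is Macdonald's first difference operator at $q=t$ written in power sums, or equivalently the boson–fermion correspondence. See Macdonald (1995), Chapter VI, and Okounkov (2001), Appendix A.

Let $S_t$ denote the substitution $p_1\mapsto p_1+t$. Then $S_ts_\lambda=\sum_\rho c_t(\lambda/\rho)s_\rho$, where $c_t(\lambda/\rho)=t^{|\lambda/\rho|}f^{\lambda/\rho}/|\lambda/\rho|!$. Put $t_{m+1}=0$ and $\rho^{m+1}=\emptyset$. By RSK, the probability that $\lambda^+(t_a)=\rho^a$ for all $a$ equals
$$e^{-t_1\sum x_i}\,s_{\rho^1}(x)\prod_ac_{t_a-t_{a+1}}(\rho^a/\rho^{a+1}).$$
For $\lambda^-$, the partition in $s_{\rho^1}(x)$ is conjugated. By the two Cauchy identities, the left side of (4) is the value at $p=0$ of
$$e^{-t_1\sum x_i}\,S_{t_m}D_{\alpha_m}\cdots S_{t_1-t_2}D_{\alpha_1}\exp\Big(\sum_r\frac{A_rp_r}r\Big),\qquad A_r=\varepsilon^{r-1}\sum_ix_i^r.$$
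Each degree in $x$ involves only finitely many terms.

On an exponential of this form, $S_t$ is multiplication by $e^{tA_1}$. The two exponentials in $D_\alpha$ multiply it by $\exp(\sum_r(\alpha^r-\alpha^{-r})u^{-r}A_r/r)$ and add $(\alpha^r-\alpha^{-r})u^r$ to $A_r$. Iterating produces the product over $a$ in (4), together with the factor
$$\prod_a\frac1{\sigma_au_a}\prod_{b<a}\frac{(\alpha_au_a-\alpha_bu_b)(\alpha_a^{-1}u_a-\alpha_b^{-1}u_b)}{(\alpha_au_a-\alpha_b^{-1}u_b)(\alpha_a^{-1}u_a-\alpha_bu_b)}.$$
This is the Cauchy determinant in (4). All the series converge on the stated circles, so the constant terms are given by the integrals. ∎

## 3 Moment convergence for multiset permutations

For $c>0$, set
$$\tilde X_j(s)=X_j(s)-\frac{j-1/2}\chi,\qquad Z(c,s)=\sum_{j\ge1}e^{c\tilde X_j(s)},\qquad Z^{\rm Ai}(c,s)=\sum_{j\ge1}e^{c\mathcal L_j(s)}.$$
Fix $c_1,\dots,c_m>0$ and $s_1\ge\dots\ge s_m$, and let $\mathcal Z=\prod_aZ(c_a,s_a)$. Constants $C$ in this section may depend on these data.

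Let $W$ be the wedge running from $e^{-2\pi\mathrm i/3}\infty$ through $0$ to $e^{2\pi\mathrm i/3}\infty$. Put $B_a=a(1+\max_bc_b)$ and $\zeta_a(y)=z_a+B_a+y$, and define
$$\Lambda_\nu=\int_{W^m}\det\Big[\frac1{\zeta_a(c_a/2)-\zeta_b(-c_b/2)}\Big]\prod_{a=1}^m\exp\Big(\int_{-c_a/2}^{c_a/2}\big(r_\nu(\zeta_a(y))+2s_a\zeta_a(y)\big)dy\Big)\frac{dz_a}{2\pi\mathrm i}.\tag{5}$$

**Proposition 3.1.** *Suppose that $\chi\to\infty$ and that $\nu\to\nu_*$ weakly on $[1/2,\infty]$. Suppose also that either $\kappa\to\infty$ or all $s_a=0$.*

1. *For the Poisson word with positive rates $\beta$, we have $\mathbb E_\beta^{\rm Po}\mathcal Z\to\Lambda_{\nu_*}$.*
2. *If $\beta=\mu/T$ and $1+\tau s_1\le T$, then eventually*
$$\big|\mathbb E\mathcal Z-\mathbb E_\beta^{\rm Po}\mathcal Z\big|\le C(\tau+\chi^{-1}).$$
*When $m=1$, we also have $\mathbb E\mathcal Z\le3\,\mathbb E^{\rm Po}_\beta\mathcal Z$ eventually.*

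The next lemma explains why one contour serves all parameters. Let $M_K(\rho)=\rho/(1+\rho/K)$. This function is increasing in both $K$ and $\rho$, subadditive in $\rho$, and at most $\rho$.

**Lemma 3.2.** *For $K\in(0,\infty]$, $y\ge0$ and $z\in W$,*
$$\operatorname{Re}f_K(y+z)\le264\,yM_K(y)-\tfrac14|z|M_K(|z|).$$

*Proof.* By continuity we may take $K<\infty$. With $\rho=|z|$, a direct computation gives
$$\operatorname{Re}f_K(z)=-\frac{K\rho^2(K+\rho)}{2(K^2-K\rho+\rho^2)}\le-\tfrac12\rho M_K(\rho).$$
By the cosine law,
$$|K+\zeta|\ge\tfrac12(K+|\zeta|)\qquad\text{when }|\arg\zeta|\le2\pi/3.\tag{6}$$
Hence $|f_K'(\zeta)|=K|\zeta||2K+\zeta|/|K+\zeta|^2\le8M_K(|\zeta|)$ in this sector. Moving from $z$ to $y+z$ therefore changes $f_K$ by at most $8yM_K(\rho)+8yM_K(y)$. The first term is at most $\rho M_K(\rho)/4$ if $\rho\ge32y$, and at most $256\,yM_K(y)$ otherwise. ∎

*Proof of finite dimensional convergence in Theorems 1.2 and 1.3, assuming Proposition 3.1.* We start with an observation. Suppose that $X$ converges to $\mathcal L$ in finite dimensional distributions at the times $s_a$, and that every moment of every $Z(c,s_a)$ stays bounded. The inequality
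$$\sum_{j>J}e^{c\tilde X_j(s)}\le e^{c\tilde X_J(s)/2}Z(c/2,s)$$
shows that the $Z(c_a,s_a)$ converge jointly in law to the $Z^{\rm Ai}(c_a,s_a)$. By uniform integrability,
$$\text{the expectation of }\mathcal Z\text{ converges to }\ \mathbb E\prod_aZ^{\rm Ai}(c_a,s_a).\tag{7}$$
Apply this to the Poisson word in Theorem 2.1. There $\chi>\kappa$ and $\kappa^3=n/(1+\sqrt n)$, so Proposition 3.1(1) applies with $\nu_*=\delta_\infty$. We obtain
$$\Lambda_{\delta_\infty}=\mathbb E\prod_aZ^{\rm Ai}(c_a,s_a).\tag{8}$$

Now take multiset permutations with $\chi,\kappa\to\infty$. Then $\nu\to\delta_\infty$ and $\tau\to0$, so Proposition 3.1 shows that $\mathbb E\mathcal Z$ converges to (8). As a function of $(c_1,\dots,c_m)$, this expectation is the Laplace transform of the measure
$$\Xi=\mathbb E\bigotimes_{a=1}^m\sum_j\delta_{\tilde X_j(s_a)}.$$
By the continuity theorem for moment generating functions, the finite measures $e^{\xi_1+\dots+\xi_m}\,\Xi(d\xi)$ converge weakly to their Airy counterpart.

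Integrate the bounded function $\prod_ae^{-\xi_a}\mathbf 1(\xi_a\ge y_a)$, whose discontinuities are null for the limit. This shows that all mixed moments of the counts $\#\{j:\tilde X_j(s)\ge y\}$ converge to those for $\mathcal L$. The limiting counts have exponential moments, so the counts converge jointly in law. Since $\tilde X_j(s)\ge y$ exactly when the count is at least $j$, the finite dimensional distributions of $\tilde X$, and hence of $X$, converge to those of $\mathcal L$. ∎

*Proof of the converse in Theorem 1.2, assuming Proposition 3.1.* Suppose that statement (2) of the theorem holds. The variable $X_1(0)$ lies on a lattice of spacing $1/\chi$ and has an atomless limit, so $\chi\to\infty$. This finishes the case $\varepsilon=-1$.

Let $\varepsilon=+1$, and suppose that $\kappa$ is bounded along a subsequence. By Lemma 2.2 we may assume that $\nu\to\nu_*$ on $[1/2,\infty]$. A most frequent letter has $\kappa_i=\kappa$ and $w_i=(1-\kappa/\chi)\kappa^{-3}$, which is bounded below. Therefore
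$$\theta:=\nu_*(\{\infty\})<1.$$
Write $\Lambda_{\nu_*}(c)$ for (5) with $m=1$ and $s_1=0$, so that
$$\Lambda_{\nu_*}(c)=\frac1c\int_W\exp\Big(\int_{1+c/2}^{1+3c/2}r_{\nu_*}(z+y)\,dy\Big)\frac{dz}{2\pi\mathrm i}.$$

**Case 1: $\theta=0$.** Then $\int M_K(3c)\,d\nu_*(K)=o(c)$ as $c\to\infty$. Lemma 3.2 gives $\Lambda_{\nu_*}(c)\le e^{o(c^3)}$. By Fatou's lemma and Proposition 3.1,
$$\mathbb Ee^{c\mathcal L_1(0)}\le3\Lambda_{\nu_*}(c)\le e^{o(c^3)}.$$
But (3), used at $y=c^2/4$, shows that the left side is at least $e^{(1+o(1))c^3/12}$.

**Case 2: $0<\theta<1$.** Now $\int K\,d\nu\to\infty$, so $\tau\to0$ by Lemma 2.2. Proposition 3.1, together with (7) and (8), gives $\Lambda_{\nu_*}(c)=\Lambda_{\delta_\infty}(c)$ for every $c>0$.

Substitute $z=w/\sqrt c$ and let $c\to0$. By (6) and bounded convergence, $r_{\nu_*}(\zeta)/\zeta^2\to\theta$ as $\zeta\to\infty$ in the sector. Lemma 3.2 bounds the integrand by $Ce^{-\theta|w|^2/4}$. Thus
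$$c^{3/2}\Lambda_{\nu_*}(c)\to\int_We^{\theta w^2}\frac{dw}{2\pi\mathrm i}=\frac1{2\sqrt{\pi\theta}}.$$
For $\delta_\infty$ the same limit is $1/(2\sqrt\pi)$, which forces $\theta=1$.

Both cases are contradictory, so $\kappa\to\infty$. ∎

### Proof of Proposition 3.1

For an entire function $G$ of $n$ variables, define
$$\widehat G(\mu)=\Big(\prod_i\mu_i!\Big)\,[x^\mu]\ e^{x_1+\dots+x_n}G(x).$$
Suppose that $G(x)$ is the mean of an observable when the multiplicities are independent Poisson variables with means $x_i$. Then $\widehat G(\mu)$ is its mean when the multiplicities equal $\mu$.

Call $G$ **$(m,\eta)$-positive** if
$$G(x)=\int\prod_ix_i^{\ell_i}e^{\varepsilon y_ix_i}\,dQ(\ell,y),$$
where $Q$ is a finite nonnegative measure on the pairs $\ell\in\{0,\dots,m\}^n$, $y\in[0,\infty)^n$ with $\sum_iy_i\le\eta$. The constants in the next lemma do not depend on $n$.

**Lemma 3.3 (De-Poissonization).** *If $G$ is $(m,\eta)$-positive and $2m\eta\le1$, then $0\le\widehat G(\mu)\le3G(\mu)$, and*
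$$|\widehat G(\mu)-G(\mu)|\le\sum_i\mu_i\,\partial_i^2G(\mu)+6m\eta\,G(\mu).$$

*Proof.* The bounds are linear in $G$, so it suffices to treat $G(x)=\prod_ix_i^{\ell_i}e^{\varepsilon y_ix_i}$. Extracting the coefficient gives $\widehat G(\mu)/G(\mu)=AA'$, where
$$A=\prod_i\Big[\big((1+\varepsilon y_i)e^{-\varepsilon y_i}\big)^{\mu_i}\prod_{r=0}^{\ell_i-1}\Big(1-\frac r{\mu_i}\Big)_+\Big],\qquad A'=\prod_i(1+\varepsilon y_i)^{-\ell_i}.$$
We have $|\log A'|\le2m\eta\le1$, so $A'\le3$ and $|A'-1|\le4m\eta$. Also, $1-y^2\le(1+y)e^{-y}\le1$ for $|y|\le1$. Hence $A\in[0,1]$, and
$$1-A\le\sum_i\Big(\mu_iy_i^2+\frac{\ell_i(\ell_i-1)}{\mu_i}\Big)=\frac{\sum_i\mu_i\partial_i^2G(\mu)}{G(\mu)}-2\varepsilon\sum_i\ell_iy_i.$$
The last term is at most $2m\eta$ in absolute value. Now use $|AA'-1|\le(1-A)+|A'-1|$. ∎

For a permutation $\pi$ of $\{1,\dots,m\}$, let $F_\pi(x)$ be the integral in (4) with the determinant replaced by
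$$(-1)^{\#\{a:\pi(a)>a\}}\prod_a\big(\alpha_au_a-\alpha_{\pi(a)}^{-1}u_{\pi(a)}\big)^{-1}.$$
Then (4) is a signed sum of the $m!$ functions $F_\pi$.

**Lemma 3.4 (Positivity).** *Each $F_\pi$ is $(m,\eta)$-positive with $\eta=(\max_a\alpha_a)^{2m}\sum_at_a\sigma_a$.*

*Proof.* Expand the products over $i$ in (4). By our choice of sign, every resulting term is a product of a positive constant, a monomial $\prod_ix_i^{\ell_i}$ with $\ell_i\le m$, the exponential $\exp(\sum_at_a\sigma_au_a)$, and factors $(u_a-\xi)^{-1}$. Here $\xi$ is one of
$$0,\qquad \varepsilon\alpha_a^\varepsilon x_i,\qquad (\alpha_a\alpha_b)^{\pm1}u_b\quad\text{with }b<a.$$
All these points lie inside the $u_a$ circle.

We integrate in the order $u_m,\dots,u_1$. For $t>0$, the Hermite–Genocchi formula for divided differences states that
$$\oint\frac{e^{tu}}{\prod_{l=0}^r(u-\xi_l)}\frac{du}{2\pi\mathrm i}=\int_{h_l\ge0,\ h_0+\dots+h_r=t}e^{\sum_lh_l\xi_l}\,dh_1\cdots dh_r.$$
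If there is no denominator, the contour integral vanishes.

Thus integrating out $u_a$ replaces its exponential by a nonnegative mixture of exponentials in the variables $u_b$, $b<a$, and $\varepsilon x_i$. The coefficients in the exponent stay nonnegative, and their sum is multiplied by at most $(\max_a\alpha_a)^2$. After $m$ steps only the variables $\varepsilon x_i$ remain. ∎

*Proof of Proposition 3.1.* Take $t_a=1+\tau s_a$ and $\alpha_a=e^{c_a/(2\chi)}$. By Lemma 2.2, eventually $t_a>0$, $\kappa\ge1/2$ and $\eta\le C/\chi$. Multiply (4) and every $F_\pi$ by the constant
$$\exp\Big(-\sum_a\frac{c_a(g+2\chi^2s_a)}{\chi}\Big).$$
With this normalization, $\mathbb E_x^{\rm Po}\mathcal Z=\sum_\pi\pm F_\pi(x)$. The parameters in (1) stay fixed when $x$ varies.

**Step 1: Deforming the contours.** For $x$ near $\beta$, we move the contours to
$$u_a=ve^{B_a/\chi}(1+z_a/\chi),\qquad z_a\in W.$$
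To justify this, close the wedge $1+W$ by a vertical segment far to the left, and dilate the resulting triangle by $ve^{B_a/\chi}$. The $a$th triangle surrounds $0$ and the points $\varepsilon\alpha_a^\varepsilon x_i$. In each direction from $0$, the radii of consecutive triangles have ratio greater than $\alpha_a\alpha_{a+1}$.

The original circles have the same two properties, so linear interpolation of the radii meets no pole. Finally, send the vertical segments to infinity. Their contribution vanishes because the rational factors stay bounded and $t_a\sigma_a>0$.

**Step 2: The Poisson limit.** Write
$$U_a(y)=u_ae^{y/\chi}=v\Big(1+\frac{\tilde\zeta_a(y)}\chi\Big),\qquad \tilde\zeta_a(y)=\chi\big(e^{(B_a+y)/\chi}-1\big)+e^{(B_a+y)/\chi}z_a.$$
An elementary integration gives
$$e^{t_a\sigma_au_a}\prod_i\Big(1+\frac{\sigma_ax_i}{u_a-\varepsilon\alpha_a^\varepsilon x_i}\Big)=\exp\Big(\frac1\chi\int_{-c_a/2}^{c_a/2}\Big[t_aU_a(y)+\sum_i\frac{x_i}{U_a(y)-\varepsilon x_i}\Big]dy\Big).\tag{9}$$
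By Lemma 2.2 and $v\tau=2\chi^2$, it follows that $\mathbb E^{\rm Po}_\beta\mathcal Z$ is exactly (5) with $\tilde\zeta_a$ in place of $\zeta_a$, multiplied by $\prod_ae^{B_a/\chi}$. The integrand converges pointwise to that of $\Lambda_{\nu_*}$.

It remains to dominate the integrand. The points $\tilde\zeta_a(c_a/2)$ and $\tilde\zeta_b(-c_b/2)$ lie on real translates of $W$ whose vertices are at least $\min(1,c_a)$ apart. So the entries of the determinant are bounded.

Next, $\tilde\zeta_a(y)=y'+z'$ with $0\le y'\le C$, $z'\in W$ and $|z'|\ge|z_a|$. Lemma 3.2 gives
$$\operatorname{Re}\big(r_\nu(\tilde\zeta_a(y))+2s_a\tilde\zeta_a(y)\big)\le C+|z'|\Big(|s_a|-\tfrac14M_\kappa(|z'|)\Big)\le C-\frac{|z_a|}{16}.$$
The second inequality eventually holds under either hypothesis of the proposition. Hence the integrand of every $F_\pi(\beta)$ is bounded by
$$C\exp\Big(-\sum_a\frac{c_a|z_a|}{16}\Big).\tag{10}$$
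Dominated convergence proves (1). We also get $F_\pi(\beta)\le C$.

**Step 3: The second derivatives.** Let $S(x)$ be the sum over $a$ of the exponents in (9), and let $\|z\|=\max_a|z_a|$. We have $|U_a(y)|\le Cv(1+\|z\|)$, and (6) gives $|U_a(y)-\varepsilon\beta_i|\ge d_i/2$. Therefore
$$|\partial_iS(\beta)|\le\frac{Cv(1+\|z\|)}{\chi d_i^2},\qquad|\partial_i^2S(\beta)|\le\frac{Cv(1+\|z\|)}{\chi d_i^3}.$$
By (1),
$$\sum_i\frac{\beta_iv}{\chi d_i^3}=\frac\tau2,\qquad\sum_i\frac{\beta_iv^2}{\chi^2d_i^4}\le\frac\tau{2\kappa}\le\tau.$$
We differentiate under the integral, using $\partial_i^2e^S=(\partial_i^2S+(\partial_iS)^2)e^S$, and apply (10). This yields
$$\Big|\sum_i\beta_i\,\partial_i^2F_\pi(\beta)\Big|\le C\tau.\tag{11}$$

**Step 4: Fixing the multiplicities.** Put $G_\pi(x)=F_\pi(x/T)$. Since $T\ge1$, this function is $(m,\eta)$-positive. The variable $\mathcal Z$ depends only on the letters in $[0,T]$ and grows at most exponentially in their number. Hence
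$$\mathbb E\mathcal Z=\sum_\pi\pm\widehat G_\pi(\mu),\qquad\mathbb E_\beta^{\rm Po}\mathcal Z=\sum_\pi\pm G_\pi(\mu),$$
with the same signs. Moreover, $\sum_i\mu_i\partial_i^2G_\pi(\mu)=T^{-1}\sum_i\beta_i\partial_i^2F_\pi(\beta)$. Lemma 3.3 and (11) bound the difference by $C(\tau+\chi^{-1})$.

When $m=1$ there is a single term, with a plus sign. The last assertion is then the bound $\widehat G\le3G$. ∎

## 4 Uniform convergence

Write $Y_j=\lambda_j^\varepsilon$. A **counting bridge** from $(t,y)$ to $(t',y')$ is $y$ plus the counting function of $y'-y$ independent uniform points in $(t,t')$.

Given the final shape, the recording tableau is uniform. The times at which the boxes appear are therefore uniform among arrays that increase along rows and columns. This gives the following property.

**Gibbs property.** Fix $J$ and $0<t<t'\le T$. Condition on all paths outside $(t,t')$ and on the paths $Y_j$, $j>J$. On $[t,t']$, the paths $Y_1,\dots,Y_J$ are then independent counting bridges conditioned on $Y_1\ge\dots\ge Y_J\ge Y_{J+1}$.

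**Lemma 4.1 (Monotonicity).** *Let $Y_1,\dots,Y_J$ have this conditional law. Let $Y_1',\dots,Y_J'$ be independent counting bridges with ordered endpoints, conditioned only on $Y'_1\ge\dots\ge Y'_J$. Suppose that $Y_j'\le Y_j$ at times $t$ and $t'$ for each $j$. Then for every continuous $\varphi$,*
$$\mathbb P(Y_J\ge\varphi\text{ on }[t,t'])\ge\mathbb P(Y_J'\ge\varphi\text{ on }[t,t']).$$

*Proof.* For $j\le J$ and integers $y$ with $Y_j'(t)<y\le Y_j(t')$, let $H(j,y)$ be the first time in $[t,t']$ at which $Y_j\ge y$. Define $H'$ from $Y'$ in the same way, with value $t'$ if the level is not reached.

Give each coordinate the reference measure $\text{Leb}+\delta_t+\delta_{t'}$. Then $H$ and $H'$ are uniform on sets $\Omega$ and $\Omega'$, described as follows. In $\Omega$ certain entries are frozen at $t$, and in $\Omega'$ certain entries are frozen at $t'$. All other entries lie in $(t,t')$. In both sets the arrays are nondecreasing in $j$ and $y$. In $\Omega$, row $J$ also satisfies upper bounds coming from $Y_{J+1}$.

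It follows that $H\wedge H'\in\Omega$ and $H\vee H'\in\Omega'$ whenever $H\in\Omega$ and $H'\in\Omega'$. So the two densities satisfy $f(H\wedge H')f'(H\vee H')\ge f(H)f'(H')$. By Holley's inequality for product measures (Karlin and Rinott, 1980), this condition implies that $H'$ stochastically dominates $H$. The event in the lemma is decreasing in the array. ∎

**Lemma 4.2 (A path stays near or above its chord).** *Let $s<s'$ correspond under (2) to times $t<t'$ in $(0,T]$. Suppose that $\chi\ge\max\{1,J/\delta,2/(s'-s)\}$, where $\delta>0$. Let $\varphi$ be the affine function with*
$$\varphi(s)=X_J(s),\qquad\varphi(s')=\min\{X_J(s'),X_J(s)+1\}.$$
*Conditionally on all paths outside $(s,s')$, the probability that $X_J<\varphi-\delta$ somewhere in $[s,s']$ is at most*
$$E(s'-s):=2J\exp\Big(-\frac{\delta^2}{24J^2(s'-s)}\Big).$$

*Proof.* Set
$$N=\min\big\{Y_J(t')-Y_J(t),\ \lceil2\chi^2(s'-s)+\chi\rceil\big\},\qquad D=\lfloor\delta\chi/J\rfloor.$$
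Then $N\le3\chi^2(s'-s)$ and $D\ge\delta\chi/(2J)$. The case $N=0$ is trivial. Otherwise, take $J$ independent counting bridges with $N$ jumps each, the $j$th starting from $Y_J(t)-(j-1)D$. Their endpoints lie weakly below those of $Y_1,\dots,Y_J$.

By the Dvoretzky–Kiefer–Wolfowitz inequality (Massart, 1990), such a bridge deviates from its chord by more than $D/2$ with probability at most $2e^{-D^2/(2N)}$. If none of them does, they are ordered and the lowest one lies above $\varphi-\delta$ after rescaling. Conditioning on being ordered only raises the probability of this event. The Gibbs property and Lemma 4.1 finish the proof. ∎

*Proof of Theorem 1.3.* Fix $J$ and $0<\delta\le1/5$. Divide $I$ into cells $[s_l,s_{l+1}]$ of length $h$, and add a grid point $s_{-1}$ at distance $h$ to the left of $I$. Let $\mathcal G$ be the event that $X_J$ changes by at most $\delta$ between consecutive grid points. By finite dimensional convergence and the continuity of $\mathcal L_J$,
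$$\lim_{h\to0}\liminf\mathbb P(\mathcal G)=1.$$
For fixed $h$, Lemma 4.2 eventually applies to all the intervals below.

On $\mathcal G$, the chord over a cell is at least $X_J(s_l)-\delta$. Hence
$$\mathbb P\Big(\mathcal G,\ \inf_{[s_l,s_{l+1}]}X_J<X_J(s_l)-2\delta\Big)\le E(h).\tag{12}$$

For the upper bound, fix a finite subset of the cell. For $s'$ in this subset, let $\mathcal H_{s'}$ be the event that $s'$ is its rightmost point satisfying $X_J(s')>X_J(s_{l-1})+5\delta$. These events are disjoint, and $\mathcal H_{s'}$ is determined by the paths outside $(s_{l-1},s')$.

On $\mathcal H_{s'}$, the function $\varphi$ for the interval $[s_{l-1},s']$ satisfies $\varphi(s_l)\ge X_J(s_{l-1})+5\delta/2$. If $\mathcal G$ also holds, then $X_J(s_l)<\varphi(s_l)-\delta$. Lemma 4.2 therefore gives $\mathbb P(\mathcal G\cap\mathcal H_{s'})\le E(2h)\,\mathbb P(\mathcal H_{s'})$. Summing over $s'$ and letting the subset become dense, we get
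$$\mathbb P\Big(\mathcal G,\ \sup_{[s_l,s_{l+1}]}X_J>X_J(s_{l-1})+5\delta\Big)\le E(2h).\tag{13}$$
This argument uses no time to the right of $I$.

By (12) and (13), we have $|X_J-X_J(s_l)|\le6\delta$ on every cell, except with probability at most $\mathbb P(\mathcal G^c)+2|I|E(2h)/h$. The second term tends to $0$ with $h$. Together with finite dimensional convergence, this proves the theorem. ∎

## 5 Equal multiplicities

*Proof of Theorem 1.1.* Take $T=1$ and $\mu_i=k$, with $k<n$ if $\varepsilon=-1$. Then
$$d_i=\sqrt{nk},\qquad v=\sqrt{nk}+\varepsilon k,\qquad g=2\sqrt{nk}+\varepsilon k,\qquad\chi^3=\sqrt{nk}\,\big(1+\varepsilon\sqrt{k/n}\big)^2.$$

**(1) implies (2).** If $\varepsilon=+1$, then $\chi^3>\kappa^3=nk/v\ge n/(1+\sqrt n)$. If $\varepsilon=-1$, then $\kappa>\chi$. In that case $\chi^3\ge\sqrt n/4$ when $k\le n/4$, and $\chi^3\ge(\sqrt n-\sqrt k)^2/2$ otherwise. So Theorem 1.2 applies for either sign.

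Clearly (2) implies (3).

**(3) implies (1), weak case.** Suppose that $n$ is constant along a subsequence. If $n=1$ or $k$ is bounded, then $L^+$ takes a bounded number of values, which excludes (3).

Otherwise we may assume that $n\ge2$ and $k\to\infty$. By Donsker's theorem for empirical processes,
$$\frac{L^+-k}{\sqrt k}\Rightarrow\max_{0=t_0\le\dots\le t_n=1}\sum_{i=1}^n\big(b_i(t_i)-b_i(t_{i-1})\big),$$
where the $b_i$ are independent Brownian bridges. This limit is nonnegative and nonconstant. By convergence of types, every nondegenerate affine limit of $L^+$ is supported on a half-line. So it is not Tracy–Widom.

**(3) implies (1), strict case.** Suppose that $\sqrt n-\sqrt k$ is bounded above along a subsequence. We show that the nonnegative integers $n-L^-$ are then tight, which excludes an atomless limit.

If they are not tight, then along a further subsequence there are $D\to\infty$ with $D\le\sqrt n/2$ such that $\mathbb P(n-L^->2D^2)$ is bounded below. Put $k'=\lceil(\sqrt n-D)^2\rceil$. Eventually $k'\le k$ and $D-1\le\sqrt n-\sqrt{k'}\le D$.

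Deleting $k-k'$ uniformly chosen copies of each letter gives a uniform word with multiplicity $k'$, and can only decrease $L^-$. By the implication from (1) to (2), the new word satisfies
$$n-L^-=(\sqrt n-\sqrt{k'})^2+O_{\mathbb P}(D^{2/3}).$$
This is at most $2D^2$ with probability tending to one, a contradiction. ∎
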